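\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\Pr{\mathrm{Pr}}
\def\PA{\mathrm{PA}}
\def\HA{\mathbf{HA}}
\def\EA{\mathbf{EA}}
\def\QS{\mathbf{QS4}}
\def\IQC{\mathbf{IQC}}
\def\IS{I\Sigma_1^X}
\def\Rfn{\mathrm{Rfn}}
\def\Cons{\mathrm{Cons}}
\def\Tr{\mathrm{Tr}}
\def\Ax{\mathrm{Ax}}
\def\Val{\mathrm{Val}}
\def\N{\mathbb{N}}
\def\eps{\varepsilon_0}

\begin{document}
\title{Provability Interpretation of Predicate Logic and Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"odel asked for an interpretation of $\mathbf{S4}$, and through it of intuitionistic logic, in terms of formal provability. Akbar Tabatabai answered the propositional question by means of hierarchies of meta-theories. We answer it for predicate logic and for arithmetic. Quantified $\mathbf{S4}$ and intuitionistic predicate logic are sound and complete for every sound reflection hierarchy whose proofs may consult an oracle for $\Pi_1$ truth. Conversely, any oracle that makes them complete for sequents computes the halting problem. Epistemic arithmetic and Heyting arithmetic are sound and complete for the class of reflection hierarchies of length $\eps$ with arbitrary oracles. No shorter length suffices for Heyting arithmetic, however strong the initial theory is.
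\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The BHK Interpretation with Quantifiers}
The BHK interpretation explains intuitionistic truth by proofs. G\"odel \cite{G} expressed this explanation as a translation into the modal logic $\mathbf{S4}$. He also observed that the box of $\mathbf{S4}$ cannot be provability in one formal theory, since that theory would prove its own consistency. The logic of a single theory is $\mathbf{GL}$, by Solovay's theorem \cite{So}. G\"odel's problem is to find a notion of formal provability whose logic is exactly $\mathbf{S4}$.

There are two propositional solutions. Artemov \cite{Art} replaces boxes by explicit proof terms. Akbar Tabatabai \cite{AT} keeps provability predicates, and reads nested boxes in a hierarchy $T_0\subseteq T_1\subseteq\cdots$ in which each theory proves the soundness of the previous one.

But the BHK interpretation is meant to explain quantifiers too, and above all those of arithmetic. Here the main known results are negative. The quantified provability logic of $\PA$ is $\Pi_2$-complete \cite{Va}. The first-order logic of proofs is not recursively axiomatizable \cite{AY}. Artemov and Yavorskaya \cite{AY2} obtained a sound proof interpretation of quantified $\mathbf{S4}$, and showed that completeness is not attainable for their semantics. The positive results concern fragments, such as the strictly positive one \cite{BJ}, or finite Kripke models \cite{AD,KK}. The closest to ours is due to Japaridze \cite{Dz}. He showed that, for $\Pi_1$-complete theories, the valid predicate formulas of the form $\Box^n\bot\to A$ are recursively enumerable.

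For arithmetic, Goodman \cite{Go70} interpreted $\HA$ in a stratified theory of abstract constructions, and Carlson \cite{Ca00} stratified the knowledge operator of epistemic arithmetic by ordinals. Neither interprets the box by arithmetized provability predicates. To our knowledge, no exact semantics of that kind was known for any of the four basic systems: quantified $\mathbf{S4}$ ($\QS$), intuitionistic predicate logic ($\IQC$), Shapiro's epistemic arithmetic ($\EA$) and Heyting arithmetic ($\HA$).

\subsection{The Main Idea and the Main Results}
We use the hierarchies of \cite{AT}, with three changes. First, we replace the expansions and witnesses of that paper by a canonical ramification. At level $\alpha$, a box in a conclusion means provability at \emph{some} lower level, and a box in a hypothesis means provability at \emph{every} lower level. A sentence is true if it holds at some level. Second, a proof may use finitely many answers of an oracle $X$. Third, for arithmetic the hierarchy continues into the transfinite. We will show that the last two changes are forced.

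Exact definitions are in Section 3. Below, $b$ is G\"odel's translation, which formalizes the BHK clauses. The basic example of a $\Pi_1$-complete model is the hierarchy of iterated reflection over $\PA$ with the true $\Pi_1$ sentences as additional axioms.

\begin{thm}\label{main1}
Let $\mathfrak M=(\N,X,\{T_n\}_{n<\omega})$ be a standard reflexive provability model, and let $\Gamma$ range over r.e.\ sets of sentences.
\begin{itemize}
\item[$(i)$] If $\mathfrak M$ is $\Pi_1$-complete, then $\Gamma\vdash_{\QS}A$ iff $\Gamma\Rightarrow A$ is true in $\mathfrak M$ under all substitutions.
\item[$(ii)$] If $\mathfrak M$ is $\Pi_1$-complete, then $\Gamma\vdash_{\IQC}A$ iff $\Gamma^b\Rightarrow A^b$ is true in $\mathfrak M$ under all substitutions.
\item[$(iii)$] If the equivalence in $(ii)$ holds for all finite $\Gamma$, then $T_7$ and the oracle prove every true $\Pi_1$ sentence. In particular, $X$ computes the halting problem.
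\item[$(iv)$] If $\mathfrak M$ is oracle-free, that equivalence fails already for $\Gamma=\emptyset$.
\end{itemize}
\end{thm}

Thus the full predicate logics have a Solovay-style completeness theorem for one fixed, familiar notion of provability, and the strength of its oracle cannot be lowered. The second theorem concerns arithmetical sentences with their usual meaning. No substitutions are involved.

\begin{thm}\label{main2}
Consider provability models of length $\eps$.
\begin{itemize}
\item[$(i)$] $\EA\vdash A$ iff, for some $k$, $A$ is true in all $k$-reflexive models.
\item[$(ii)$] $\HA\vdash A$ iff, for some $k$, $A^b$ is true in all $k$-reflexive models.
\item[$(iii)$] For every $\beta<\eps$ there is a theorem $A$ of $\HA$ such that $A^b$ fails at all levels up to $\beta$ in every standard oracle-free $k$-reflexive model.
\end{itemize}
\end{thm}

Two remarks are in order. Part $(ii)$ recovers Heyting arithmetic exactly from the BHK clauses and classical provability. Unlike Theorem \ref{main1}, it is a completeness theorem for a class of hierarchies and not for a fixed one. Part $(iii)$ gives a new meaning to Gentzen's ordinal: it is the number of meta-levels needed to explain the theorems of $\HA$. This is not a matter of proof-theoretic strength, since $T_0$ may already contain any true r.e.\ theory.

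\section{Preliminaries}
We first recall the modal and intuitionistic systems, and then fix the arithmetical conventions.

\subsection{Modal and Intuitionistic Systems}
The primitives of modal formulas are $\bot,\to,\forall,\Box$. The other operations are classical abbreviations. The languages of $\QS$ and $\IQC$ are relational and have no equality. By $\Gamma\vdash A$ we mean $\vdash\bigwedge\Delta\to A$ for some finite $\Delta\subseteq\Gamma$.

The logic $\QS$ has a cut-free sequent calculus \cite[Ch.~9]{TS}. It consists of the axioms $\Gamma,P\Rightarrow P,\Delta$ for atomic $P$ and $\Gamma,\bot\Rightarrow\Delta$, the classical rules for $\to$ and $\forall$, and
\[
\frac{\Gamma,\Box C,C\Rightarrow\Delta}{\Gamma,\Box C\Rightarrow\Delta}\ (\Box L)
\qquad\qquad
\frac{\Box\Gamma\Rightarrow C}{\Pi,\Box\Gamma\Rightarrow\Box C,\Delta}\ (\Box R).
\]
Every $\QS$-consistent set of sentences holds at a world of a reflexive transitive Kripke model with increasing domains \cite{GSS}.

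The theory $\EA$ \cite{Sh} has the logic $\QS$ with equality, the language $0,S,+,\cdot$, and the axioms of $\PA$ with induction for all modal formulas. It is closed under necessitation.

G\"odel's translation $b$ fixes $\bot$ and equations, commutes with $\wedge,\vee,\exists$, and satisfies
\[
P(\vec x)^b=\Box P(\vec x),\qquad (A\to C)^b=\Box(A^b\to C^b),\qquad(\forall xA)^b=\Box\forall xA^b .
\]
\begin{thm}\label{faith}
$(i)$ $\Gamma\vdash_{\IQC}A$ iff $\Gamma^b\vdash_{\QS}A^b$ \cite[Ch.~9]{TS}.

$(ii)$ $\HA\vdash A$ iff $\EA\vdash A^b$ \cite{Go84,FF}.
\end{thm}
The easy direction of $(ii)$ remains valid when predicate letters are added to both theories.

\subsection{Arithmetic with an Oracle}
Add a unary predicate $X$ to the language of arithmetic. The classes $\Delta_0^X,\Sigma_k^X,\Pi_k^X$ and the theories $\IS$, $\PA^X$ are defined as usual, with $X$ allowed in atomic formulas. We classify formulas up to equivalence in $\IS$, and write $\Tr_k(u)$ for a universal $\Pi_k^X$ formula. We fix a standard notation system for the ordinals below $\eps$ in which every number is a notation. We use three classical facts.
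\begin{itemize}
\item $\PA^X$ proves the uniform reflection principle for $\IS$ \cite{KL}.
\item $\HA$ with an additional predicate letter $P$ proves transfinite induction for $P$ up to any fixed $\beta<\eps$ (Gentzen; see \cite[Ch.~10]{TS}).
\item Every $\Sigma_1$ formula is equivalent in $I\Sigma_1$ to an existentially quantified equation \cite{HP}. The equivalence is $\Pi_2$, so it also holds in $\HA$. The translation $b$ fixes such formulas, and we always write the order of the notations in this form.
\end{itemize}

\section{Provability Models}
In this section we define the semantics and compare it with that of \cite{AT}.

\subsection{Definitions and Examples}
\begin{dfn}
Let $\lambda$ be $\omega$ or $\eps$. A \emph{hierarchy} $\{T_\alpha\}_{\alpha<\lambda}$ is given by a $\Sigma_1$ formula $\tau(\alpha,u)$ without $X$. The axioms of $T_\alpha$ are those of $\IS$ and the sentences $u$ such that $\tau(\gamma,u)$ for some $\gamma\le\alpha$. The $\Sigma_1^X$ formula $\Pr_\alpha(u)$ says that $u$ is derivable from $T_\alpha$ and finitely many true literals $X(\bar n)$, $\neg X(\bar n)$. We write $\Pr_\alpha[\varphi]$ for $\Pr_\alpha$ applied to the code of $\varphi$, with all free variables replaced by the numerals of their values.
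\end{dfn}
The formula $\Pr_\alpha[\varphi]$ has the free variables of $\varphi$, together with $\alpha$. The theory $\IS$ proves that $\Pr_\alpha$ is closed under logical consequence, contains the theorems of $\IS$, and increases with $\alpha$. It also proves \emph{$\Sigma_1^X$-completeness}:
\[
\varphi\to\Pr_0[\varphi]\qquad\text{for every }\varphi\in\Sigma_1^X .
\]
We have \emph{necessitation}: if $T_\alpha\vdash\varphi$ then $\IS\vdash\Pr_\alpha[\varphi]$. Renaming and identification of variables commute with $\Pr_\alpha[\cdot]$ up to provable equivalence.

\begin{dfn}
A \emph{provability model} is a triple $(M,X,\{T_\alpha\}_{\alpha<\lambda})$ with $(M,X)\vDash\IS$. It is \emph{standard} if $M=\N$.
\begin{itemize}
\item[$(i)$] A hierarchy of length $\omega$ is \emph{reflexive} if $T_{n+1}\vdash\Pr_n[\varphi]\to\varphi$ for all $n$ and all formulas $\varphi$. A model is reflexive if its hierarchy is, and $(M,X)$ satisfies these implications.
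\item[$(ii)$] For $k\ge2$, let $\Rfn_k(\alpha)$ be $\forall\gamma<\alpha\,\forall u\,(\Pr_\gamma[\Tr_k(u)]\to\Tr_k(u))$. A hierarchy of length $\eps$ is \emph{$k$-reflexive} if $\IS\vdash\forall\alpha\,\Pr_\alpha[\Rfn_k(\alpha)]$. A model is $k$-reflexive if its hierarchy is, and $(M,X)\vDash\Rfn_k(\alpha)$ for each $\alpha<\eps$.
\item[$(iii)$] A model is \emph{$\Pi_1$-complete} if every $\Pi_1$ formula without $X$ is equivalent in $T_0$ to a $\Sigma_1^X$ formula.
\item[$(iv)$] A model is \emph{oracle-free} if $X=\emptyset$ and $\forall x\neg X(x)$ is an axiom of $T_0$. We then drop $X$ from the language, and $\Pr_\alpha$ is an ordinary $\Sigma_1$ provability predicate.
\end{itemize}
\end{dfn}
Over $\IS$, the formula $\Rfn_k(\alpha)$ implies $\Pr_\gamma[\varphi]\to\varphi$ for $\gamma<\alpha$ and each $\varphi\in\Pi_k^X$.

\begin{exam}
Let $X$ be the halting set. Let $T_0$ be $\PA^X$ with the axiom defining $X$, and let $T_{n+1}$ be $T_n$ with all formulas $\Pr_n[\varphi]\to\varphi$. This is a standard reflexive $\Pi_1$-complete model. The symbol $X$ is eliminable, and $\Pr_n$ is provability from $T_n$ and the true $\Pi_1$ sentences.
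\end{exam}

A \emph{substitution} assigns to each predicate letter $P$ a formula $P^\sigma(\vec x)$ of the language with $X$, with the corresponding free variables. We suppress $\sigma$ in the next definition. For formulas of $\EA$ no substitution is needed.

\begin{dfn}\label{approx}
The \emph{upper reading} $A^\alpha$ and the \emph{lower reading} $A_\alpha$ of a modal formula $A$ are arithmetical formulas with an additional variable $\alpha$. Both readings of $P(\vec x)$ are $P^\sigma(\vec x)$. Both readings fix $\bot$ and equations and commute with $\forall$. Moreover,
\begin{align*}
(C\to D)^\alpha&=C_\alpha\to D^\alpha, &(\Box C)^\alpha&=\exists\gamma<\alpha\ \Pr_\gamma[C^\gamma],\\
(C\to D)_\alpha&=C^\alpha\to D_\alpha, &(\Box C)_\alpha&=\Pr_0\big[\forall\gamma<\alpha\ \Pr_\gamma[C_\gamma]\big].
\end{align*}
A sentence $A$ \emph{holds at level} $\alpha$ in a model if $(M,X)\vDash A^\alpha$. It is \emph{true} if it holds at some level $\alpha<\lambda$. A sequent $\Gamma\Rightarrow A$ is true if $\bigwedge\Delta\to A$ is true for some finite $\Delta\subseteq\Gamma$.
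\end{dfn}
The outer $\Pr_0$ in $(\Box C)_\alpha$ asks for one proof that covers all the lower levels. For finite $\alpha$ it is redundant in the presence of reflection. Both readings commute with $\wedge,\vee,\exists$ up to logical equivalence.

\begin{lem}\label{basic}
\begin{itemize}
\item[$(i)$] The formulas $(\Box C)^\alpha$ and $(\Box C)_\alpha$ are $\Sigma_1^X$.
\item[$(ii)$] (Monotonicity) $\IS\vdash\alpha\le\beta\to(A^\alpha\to A^\beta)\wedge(A_\beta\to A_\alpha)$.
\item[$(iii)$] In a reflexive hierarchy, $T_{n+1}\vdash(\Box C)_{n+1}\to C_n$.
\end{itemize}
\end{lem}
\begin{proof}
Part $(i)$ is immediate. Part $(ii)$ is an induction on $A$. For the lower reading of a box, use that $\alpha\le\beta$ implies $\Pr_0[\alpha\le\beta]$. For $(iii)$, apply reflection first for $\Pr_0$ and then for $\Pr_n$.
\end{proof}

\begin{exam}
The sentence $\Box(\Box p\to p)$, which causes G\"odel's problem, holds at level $2$ in every reflexive model. Indeed, $T_1\vdash(\Box p)_1\to p^\sigma$ by part $(iii)$.
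\end{exam}

\subsection{Discussion}
In \cite{AT}, each subformula $\Box C$ is expanded to $\Box\bigvee_iC_i$, where the $C_i$ are expansions of $C$. The boxes then receive numbers that decrease inwards. Let $A'$ be an arithmetical formula obtained from $A$ in this way, with numbers below $n$. In a reflexive hierarchy,
\[
T_n\vdash A_n\to A'\qquad\text{and}\qquad T_n\vdash A'\to A^n .
\]
This follows by induction on $A$. For a box numbered $m<n$, necessitation and the induction hypothesis give $\Pr_m[C_m]\to\Pr_m[\bigvee_iC_i']\to\Pr_m[C^m]$. So our two readings bound all witnessed expansions, and our completeness theorems rule out witnesses as well. As in \cite{AT}, different occurrences of a formula may be read differently, so the intended notion is validity, and closure of validity under modus ponens is a theorem rather than a triviality. The use of two readings is modelled on the asymmetric interpretations of proof theory.

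\section{The Logic \textbf{QS4}}
Throughout this section hierarchies have length $\omega$.

\subsection{Soundness}
\begin{thm}[Soundness]\label{sound1}
If $\Gamma\vdash_{\QS}A$, then $\Gamma\Rightarrow A$ is true in every reflexive model under every substitution.
\end{thm}
\begin{proof}
We show that if $\Gamma\Rightarrow\Delta$ has a cut-free proof of height at most $n$, then $T_n\vdash\bigwedge\Gamma_n\to\bigvee\Delta^n$. The theorem follows, since reflexive models satisfy every $T_n$.

The axioms are atomic, so they become tautologies. The rules for $\to$ and $\forall$ become the same classical rules, and monotonicity raises the level. The rule $\Box L$ is handled by Lemma \ref{basic}$(iii)$. For $\Box R$, suppose $T_n\vdash\bigwedge(\Box\Gamma)_n\to C^n$. The antecedent is $\Sigma_1^X$. By necessitation and $\Sigma_1^X$-completeness, $\IS\vdash\bigwedge(\Box\Gamma)_n\to\Pr_n[C^n]$. Hence $\IS\vdash\bigwedge(\Box\Gamma)_{n+1}\to(\Box C)^{n+1}$.
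\end{proof}

\subsection{Completeness}
We embed a Kripke model into arithmetic by a Solovay function. The model may have infinite ascending chains, so the function need not have a limit. We repair this with a counter. After the function has reacted to a proof at level $n$, it reacts only to proofs at lower levels. Solovay functions that react to several theories go back to \cite{Ca86}. The treatment of the domains and the use of $\Pi_1$-completeness follow the ideas of \cite{AD,Dz}.

Fix a standard reflexive $\Pi_1$-complete model and a $\QS$-consistent r.e.\ set $\Gamma$. Write $\vdash_n\varphi$ if $\varphi$ follows from $T_n$ and the true literals of $X$. In this case $\varphi$ is true in $(\N,X)$, and $\vdash_0\Pr_n[\varphi]$. Every true $\Pi_1$ sentence is $\vdash_0$-provable.

Call a formula \emph{decidable} if it and its negation are $\vdash_0$-equivalent to $\Sigma_1^X$ formulas. All $\Pi_1$ formulas without $X$ are decidable, and $\vdash_0\delta\to\Pr_0[\delta]$ for decidable $\delta$. By $\Sigma_1^X$-induction, functions defined by primitive recursion from decidable relations are provably total and have decidable graphs.

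\begin{lem}\label{kripke}
There are numbers $r,d_0$ and decidable formulas $wRv$, $d\in D_w$ and, for each modal formula $A$, $w\Vdash A(\vec d)$, such that the following are $\vdash_0$-provable:
\begin{itemize}
\item $R$ is reflexive and transitive, $wRv$ implies $D_w\subseteq D_v$, and $d_0\in D_w$ for all $w$;
\item each instance of Kripke's clauses for $\bot,\to,\forall,\Box$;
\item $r\Vdash G$, for each $G\in\Gamma$.
\end{itemize}
\end{lem}
\begin{proof}
Under the standard translation these conditions form an r.e.\ classical theory $U$ without equality, with one sort for worlds and one for objects. By Kripke completeness, $U$ is consistent (take a generated submodel to obtain $d_0$). Thus $\vdash_0\Cons(U)$.

Now formalize Henkin's construction. Add witnessing constants and their axioms. Run through all sentences, adding each one if it is consistent with the earlier choices and adding its negation otherwise. This is a primitive recursion in a $\Pi_1$ predicate, so the resulting set is decidable. Provably, it is a complete consistent Henkin extension of $U$. Identify the constants of each sort with the natural numbers, and define the three relations by membership of the corresponding sentences in this set.
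\end{proof}

\begin{lem}\label{solovay}
There are a formula $S(w)$ and a provably total function $\nu$ with decidable graph such that:
\begin{itemize}
\item[$(i)$] $\vdash_0\exists!w\,S(w)$;
\item[$(ii)$] $\vdash_0S(w)\to\Pr_0[\exists v(wRv\wedge S(v))]$;
\item[$(iii)$] $\vdash_{n+1}S(w)\wedge wRv\to\neg\Pr_n[\neg S(v)]$, for every $n$;
\item[$(iv)$] $\vdash_0S(w)\to\forall d\,(d\in D_w\leftrightarrow\exists x\ \nu(x)=d)$;
\item[$(v)$] $S(r)$ is true in $(\N,X)$.
\end{itemize}
\end{lem}
\begin{proof}
We define a function $h$ whose values are pairs $(w,c)$, where the counter $c$ is a number or $\infty$. By the diagonal lemma we may use in its definition the code of
\[
S(w):=\exists c\,\exists s\,\forall s'\ge s\ \ h(s')=(w,c).
\]
Put $h(0)=(r,\infty)$. Suppose $h(s)=(w,c)$ and $s=\langle n,v,p,t\rangle$. If $n<c$, $wRv$, and $p$ witnesses the $\Sigma_1^X$ formula $\Pr_n[\neg S(v)]$, put $h(s+1)=(v,n)$. Otherwise put $h(s+1)=h(s)$. This function is provably total and has a decidable graph. By induction, its worlds move along $R$ and its counter never increases.

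$(i)$ Every move lowers the counter. If $h$ moves at all, the $\Sigma_1^X$ least number principle gives a least finite counter among its values. From then on $h$ is constant.

$(ii)$ If $S(w)$, then $h(s)=(w,c)$ for some $s,c$. This fact is decidable, hence provable at level $0$. Provably, it implies that the limit world is $R$-above $w$.

$(iii)$ Argue at level $n+1$, and let $(w,c)$ be the limit of $h$. If $c\le n$, the last move was caused by $\Pr_c[\neg S(w)]$. Reflection gives $\neg S(w)$, a contradiction. So $c>n$. If now $wRv$ and $p$ witnesses $\Pr_n[\neg S(v)]$, then $h$ moves at stage $\langle n,v,p,t\rangle$ for any large $t$, again a contradiction.

$(iv)$ For $x=\langle d,t\rangle$ and $h(x)=(u,c)$, let $\nu(x)=d$ if $d\in D_u$, and let $\nu(x)=d_0$ otherwise. Since domains increase, all values lie in the limit domain. Each $d$ in the limit domain equals $\nu(\langle d,t\rangle)$ for large $t$.

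$(v)$ In $(\N,X)$ the argument for $(iii)$ gives $c>n$ for every $n$. So $h$ never moves.
\end{proof}

Define the substitution $P^\sigma(\vec x):=\exists w\,(S(w)\wedge w\Vdash P(\nu\vec x))$, where $\nu$ is applied componentwise.

\begin{lem}\label{truth}
For every modal formula $A(\vec x)$ and every $n$,
\[
\vdash_nS(w)\to\big(w\Vdash A(\nu\vec x)\to A_n\big)\wedge\big(A^n\to w\Vdash A(\nu\vec x)\big).
\]
\end{lem}
\begin{proof}
We use induction on $A$, for all $n$ at once. The atomic case follows from Lemma \ref{solovay}$(i)$, the cases of $\bot$ and $\to$ are immediate, and the case of $\forall$ follows from Lemma \ref{solovay}$(iv)$. Let $A=\Box C$. Argue at level $n$ and assume $S(w)$.

Suppose $w\Vdash\Box C(\nu\vec x)$. This is decidable, hence provable at level $0$. With Lemma \ref{solovay}$(ii)$ we get $\Pr_0[\exists v(S(v)\wedge v\Vdash C(\nu\vec x))]$. For each $m<n$, necessitation of the induction hypothesis at level $m$ gives $\Pr_m[C_m]$. The conjunction of these finitely many formulas is $\Sigma_1^X$, so $(\Box C)_n$ follows.

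Suppose $w\nVdash\Box C(\nu\vec x)$. Choose $v$ with $wRv$ and $v\nVdash C(\nu\vec x)$. By decidability, $\Pr_0[v\nVdash C(\nu\vec x)]$. If $\Pr_m[C^m]$ for some $m<n$, the induction hypothesis at level $m$ gives $\Pr_m[\neg S(v)]$. This contradicts Lemma \ref{solovay}$(iii)$. Hence $\neg(\Box C)^n$.
\end{proof}

\begin{thm}[Strong Completeness]\label{compl1}
Let $\mathfrak M$ be a standard reflexive $\Pi_1$-complete model and let $\Gamma$ be r.e. If $\Gamma\nvdash_{\QS}A$, there is a substitution under which $\Gamma\Rightarrow A$ is not true in $\mathfrak M$.
\end{thm}
\begin{proof}
Apply the construction to $\Gamma\cup\{\neg A\}$. Since $S(r)$ is true, Lemma \ref{truth} shows that $G_n$ is true and $A^n$ is false, for all $G\in\Gamma$ and all $n$.
\end{proof}
Together with Theorem \ref{sound1}, this proves Theorem \ref{main1}$(i)$.

\section{The Logic \textbf{IQC}}
Theorem \ref{main1}$(ii)$ follows from part $(i)$ and Theorem \ref{faith}. It remains to show that the oracle is necessary. The reason is that a true $\Pi_1$ sentence can be presented as a consistent Horn theory, and a BHK proof of that theory supplies a proof of the sentence.

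Let $\pi$ be a true $\Pi_1$ sentence. Take predicate letters $Z,N,L,M$, intended for zero, successor, addition and multiplication. There is a conjunction $\varphi(\vec u)$ of atoms in these letters such that $I\Sigma_1$ proves that $\neg\pi$ is equivalent to the solvability of $\varphi$ under the intended reading. Let $\Theta_\pi$ be the conjunction of the universal closures of
\begin{gather*}
\exists xZ(x),\qquad\exists yN(x,y),\qquad Z(y)\to L(x,y,x)\wedge M(x,y,y),\\
L(x,y,z)\wedge N(y,y')\wedge N(z,z')\to L(x,y',z'),\\
M(x,y,z)\wedge N(y,y')\wedge L(z,x,z')\to M(x,y',z'),\qquad(\exists\vec u\,\varphi)\to\bot .
\end{gather*}
This sentence holds in $\N$, so it is consistent in $\IQC$.

\begin{lem}\label{horn}
In a reflexive hierarchy, $T_7\vdash(\Theta_\pi^b)_7\to\pi$ under every substitution.
\end{lem}
\begin{proof}
Argue in $T_7$ and assume $(\Theta^b_\pi)_7$. Apart from the boxes on atoms, the translation of each clause has at most six nested boxes. Remove them by Lemma \ref{basic}$(iii)$, and pass to level $1$ by monotonicity. Both $(\Box P)^1$ and $(\Box P)_1$ are equivalent to $\Pr_0[P^\sigma]$. So the four $\Sigma_1^X$ relations $\Pr_0[P^\sigma]$ satisfy $\Theta_\pi$. Denote them again by $Z,N,L,M$.

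Suppose $\pi$ fails, and let $m$ bound a solution of $\varphi$. By $\Sigma_1^X$-induction there is a sequence $a_0,\dots,a_m$ with $Z(a_0)$ and $N(a_i,a_{i+1})$ for $i<m$. Induction on $j$ gives $L(a_i,a_j,a_{i+j})$ and then $M(a_i,a_j,a_{ij})$, whenever the indices are at most $m$. Thus $i\mapsto a_i$ carries the solution to one that violates the last clause.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}$(iii)$ and $(iv)$]
$(iii)$ Since $\Theta_\pi\nvdash_{\IQC}\bot$, some substitution makes $(\Theta_\pi^b)_7$ true. This sentence is $\Sigma_1^X$, so it is provable with the oracle. By Lemma \ref{horn}, $T_7$ and the oracle prove $\pi$. They prove no false sentence, so the set of true $\Pi_1$ sentences is r.e.\ in $X$. Hence $X$ computes the halting problem.

$(iv)$ Take $\pi=\Cons(T_7)$ and any substitution, and put $\theta=(\Theta_\pi^b)_7$. As $\theta$ is $\Sigma_1$, Lemma \ref{horn} gives $T_7+\theta\vdash\Cons(T_7)\wedge\Pr_7[\theta]$. So $T_7+\theta$ proves its own consistency, and therefore $T_7\vdash\neg\theta$. Thus $(\neg\Theta_\pi)^b$ holds at level $8$ under every substitution, although $\IQC\nvdash\neg\Theta_\pi$.
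\end{proof}

\section{Epistemic Arithmetic}
From now on hierarchies have length $\eps$. Unfolding an induction climbs one level at each step, so finite levels no longer suffice.

\subsection{Soundness}
We use the $\omega$-version of the calculus of Section 2.1. Sequents consist of sentences of $\EA$, and closed terms with the same value are identified. A sequent is an axiom if it has a true equation on the right, or a false equation or $\bot$ on the left. That formula counts as principal. The rule $\forall L$ instantiates by numerals, $\forall R$ is the $\omega$-rule, and we allow a repetition rule whose premise equals its conclusion. Principal formulas are kept in the premises, except in $\Box R$.

\begin{lem}\label{cut}
If $\EA\vdash A$, then $\Rightarrow A$ has a cut-free derivation in which the children, the sequent, the rule and an ordinal $o(\mu)<\eps$ of each node $\mu$ are given primitive recursively. Moreover, $I\Sigma_1$ proves that every inference is correct and that children have smaller ordinals.
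\end{lem}
\begin{proof}
This is the continuous cut elimination of Mints \cite{Mi}, in the form given by Buchholz \cite{Bu}. We spell it out because of the modal rules.

The usual embedding gives such a derivation with cuts of bounded size and with ordinals below $\omega\cdot2$. The logical and modal axioms have derivations of finite height, and induction axioms have height below $\omega\cdot 2$. Modus ponens becomes a cut, generalization becomes the $\omega$-rule, and necessitation becomes $\Box R$.

We now form terms. Each term $d$ has an end-sequent, an ordinal, a rank strictly bounding the sizes of its cut formulas, a last inference, and premises $d[i]$ that are again terms. A premise may have a smaller sequent than the rule requires. The initial terms are the nodes of the embedded derivation. The terms $\mathrm{Cut}_C(d,e)$ and $\mathrm{Box}_C(d)$ denote one application of cut and of $\Box R$, with ordinals $\max(o(d),o(e))+1$ and $o(d)+1$.

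For $d,e$ of rank at most $|C|$, the term $R_C(d,e)$ has rank $|C|$ and ordinal $\omega\cdot(o(d)\#o(e))$. Its end-sequent is the result of cutting $C$ from the succedent of $d$ and the antecedent of $e$. Its last inference is defined in three cases.

1. If $C$ is not principal in the succedent of $d$, copy the last inference of $d$, with premises $R_C(d[i],e)$. If that inference is $\Box R$, keep its premise unchanged instead.

2. If $C$ is principal there but not in the antecedent of $e$, copy the last inference of $e$, with premises $R_C(d,e[i])$. If that inference is $\Box R$ and $C$ is not in the antecedent of $e[0]$, keep $e[0]$ instead. If it is $\Box R$ and $C$ is in that antecedent, then $C=\Box D$ and $d$ also ends in $\Box R$. Use the premise $R_C(\mathrm{Box}_D(d[0]),e[0])$, whose antecedent is boxed.

3. Otherwise $C$ is principal on both sides, so it is not atomic. Put $d_i=R_C(d[i],e)$ and $e_i=R_C(d,e[i])$. If $C=\forall xD$ and $e$ instantiates by $n$, cut $D(\bar n)$ between $d_n$ and $e_0$. If $C=D\to F$, cut $F$ between $\mathrm{Cut}_D(e_0,d_0)$ and $e_1$. If $C=\Box D$, cut $D$ between $d[0]$ and $e_0$.

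Finally, for $d$ of rank at most $r+1$, the term $E_r(d)$ has the same end-sequent, rank $r$ and ordinal $\omega^{\omega\cdot o(d)}$. It copies the last inference of $d$, with premises $E_r(d[i])$. The exception is a cut on a formula $C$ of size $r$, which becomes a repetition with premise $R_C(E_r(d[0]),E_r(d[1]))$.

In every case the premises have smaller ordinals. All the data are defined by recursion on terms, so they are primitive recursive, and their correctness is proved by $\Pi_1$-induction on terms. Apply $E_r,\dots,E_0$ to the root for a suitable $r$. Unfold the resulting term into a tree, assigning sequents from the root upwards according to the rules.
\end{proof}

\begin{thm}[Soundness]\label{sound2}
If $\EA\vdash A$, there are $k$ and $\beta<\eps$ such that $\IS\vdash\Pr_\beta[A^\beta]$ for every $k$-reflexive hierarchy. Hence $A$ holds at level $\beta$ in every $k$-reflexive model.
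\end{thm}
\begin{proof}
Take the derivation of Lemma \ref{cut}. It has no cuts, so, going up from the root, we can label each of its formulas by a subformula of $A$ and values for the free variables. As $A$ has finitely many subformulas, there is one formula $\Val(\mu)$ expressing the following: if the lower readings at level $o(\mu)$ of all antecedent formulas of $\mu$ hold, then so does the upper reading at that level of some succedent formula. Choose $k\geq2$ such that $\Val$ and the readings of all subformulas of $A$ are $\Pi_k^X$. This choice does not depend on the hierarchy. Put
\[
\Psi:=\forall\mu\ \Pr_{o(\mu)}[\Val(\mu)].
\]

\textbf{Claim.} $\IS\vdash\Psi\wedge\Rfn_k(o(\mu))\to\Val(\mu)$.

Let $\alpha=o(\mu)$, and assume the lower readings of the antecedent at level $\alpha$. For every child $\mu'$, $\Psi$ and reflection give $\Val(\mu')$. By monotonicity, the sequent of $\mu'$ also holds at level $\alpha$. This settles the axioms, repetition, and the rules for $\to$ and $\forall$, including the $\omega$-rule.

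For the modal rules let $\gamma=o(\mu')<\alpha$. In $\Box L$, the formula $(\Box C)_\alpha$ gives $C_\gamma$ by two uses of reflection. So the antecedent of $\mu'$ holds at level $\gamma$, and $\Val(\mu')$ applies. In $\Box R$, the antecedent of $\mu'$ consists of boxed formulas. The statement that their lower readings hold at level $\gamma$ is true and $\Sigma_1^X$, so it is provable at level $\gamma$. With $\Pr_\gamma[\Val(\mu')]$ we get $\Pr_\gamma[C^\gamma]$, and hence $(\Box C)^\alpha$. This proves the claim.

We finish by Schmerl's reflexive induction \cite{Sc}. Argue in $\IS$ and suppose that $\Psi$ is provable in $\IS$. For every $\mu$, the sentences $\Psi$, $\Rfn_k(o(\mu))$ and the claim are then provable at level $o(\mu)$. Hence so is $\Val(\mu)$, which means that $\Psi$ holds. By L\"ob's theorem, $\IS\vdash\Psi$. Let $\beta$ be the ordinal of the root.
\end{proof}

\subsection{Completeness}
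The quantifiers now range over the numbers of the model itself, so a substitution cannot simulate a Kripke model. Instead we let the oracle record what is known. We add an instance of Kripke's schema to $\EA$, show that this is conservative, and build inside the extension a hierarchy whose provability predicates agree with the box. Conservativity results for the related theory of the creative subject over $\HA$ are in \cite{vD,Kr}. Our forcing is a modal version of that used for Goodman's theorem \cite{Be}.

Fix a sentence $A$, and let $\Box C_1,\dots,\Box C_m$ be its boxed subformulas. If $\vec x$ lists the free variables of $C_i$, put
\[
K_i(\vec x):=\exists t\,X(\langle i,\vec x,t\rangle),
\]
where the coding is an injective polynomial coding with values at least $t$. Let $H$ be $\EA$ in the language with $X$, with full induction and necessitation, and with the additional axioms
\[
X(x)\to\Box X(x),\qquad\neg X(x)\to\Box\neg X(x),\qquad\Box C_i\leftrightarrow K_i .
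\]
For a subformula $F$ of $A$, let $F^*$ result from replacing each outermost $\Box C_i$ by $K_i$. Then $F^*$ has no boxes, and $H\vdash F\leftrightarrow F^*$.

Call $\varphi$ \emph{stable} if $\varphi\to\Box\varphi$ is provable. Equations, their negations and boxed formulas are stable in $\EA$. Stability is preserved by $\wedge,\vee,\exists$ and, by induction on the bound, by bounded $\forall$. Hence $\Sigma_1$ formulas are stable in $\EA$, and $\Sigma_1^X$ formulas are stable in $H$.

\begin{lem}\label{cons}
$H$ is conservative over $\EA$.
\end{lem}
\begin{proof}
Work in $\EA$. A \emph{condition} is a finite binary string $p$ such that $\Box C_i(\vec x)$ holds whenever $p$ has a $1$ at position $\langle i,\vec x,t\rangle$. Being a condition is stable. The letters $p,q,r$ range over conditions, and $q\succeq p$ means that $q$ extends $p$. Say that a property holds \emph{densely above $p$} if every $q\succeq p$ has an extension $r$ with that property. Define the modal formula $p\Vdash\varphi$ as follows:
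\begin{itemize}
\item if $\varphi$ is $\bot$ or an equation, $p\Vdash\varphi$ iff $\varphi$;
\item $p\Vdash X(t)$ iff $r(t)=1$ densely above $p$;
\item $p\Vdash\varphi\to\psi$ iff every $q\succeq p$ that forces $\varphi$ forces $\psi$;
\item $p\Vdash\forall x\varphi$ iff $\forall x\,(p\Vdash\varphi)$;
\item $p\Vdash\Box\varphi$ iff $\Box(r\Vdash\varphi)$ densely above $p$.
\end{itemize}
Induction on $\varphi$ shows that $\EA$ proves three facts. Forcing persists to extensions. A formula forced densely above $p$ is forced by $p$. If $\varphi$ does not contain $X$, then $p\Vdash\varphi$ iff $\varphi$. For the box case of the last fact, necessitate the induction hypothesis and use that $r$ is necessarily a condition.

We check that $\EA$ proves that every condition forces each theorem of $H$. Classical logic with equality follows from the first two facts, and the basic arithmetical axioms from the third. Induction for $\varphi$ follows from induction in $\EA$ for $p\Vdash\varphi$.

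For the axiom $\mathbf K$, given $q\succeq p$, choose $r_1\succeq q$ with $\Box(r_1\Vdash\varphi\to\psi)$, and then $r_2\succeq r_1$ with $\Box(r_2\Vdash\varphi)$. As $r_2\succeq r_1$ is stable, $\Box(r_2\Vdash\psi)$. The axiom $\mathbf T$ follows from $\mathbf T$ in $\EA$ and density. For the axiom $\mathbf 4$, note that $\Box(r\Vdash\varphi)$ implies $\Box(q\Vdash\varphi)$ for all $q\succeq r$, and so implies $r\Vdash\Box\varphi$. Necessitating this implication shows that $\Box(r\Vdash\varphi)$ implies $\Box(r\Vdash\Box\varphi)$. Necessitation is preserved because being a condition is stable.

Any condition can be extended by zeros until $r(x)$ is defined. Then $r$ necessarily forces $X(x)$ or necessarily forces $\neg X(x)$, according to that value. This gives the first two new axioms. For the third, suppose $\Box C_i(\vec x)$. Any condition can be extended by zeros and a $1$ at a new position $\langle i,\vec x,t\rangle$, so $K_i(\vec x)$ is forced. Conversely, if $p\Vdash K_i(\vec x)$, some condition has a $1$ at such a position, and so $\Box C_i(\vec x)$ holds.

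The empty string is a condition, so the third fact gives the lemma.
\end{proof}

\begin{lem}\label{ti}
If $H\vdash\Box\forall\gamma<\alpha\,\varphi(\gamma)\to\varphi(\alpha)$, then $H\vdash\varphi(\beta)$ for each $\beta<\eps$.
\end{lem}
\begin{proof}
Take Gentzen's intuitionistic proof of $\forall\alpha(\forall\gamma<\alpha\,P(\gamma)\to P(\alpha))\to P(\beta)$. Translate it by $b$ and substitute $\varphi$ for $P$. This gives a proof in $H$ of
\[
\Box\forall\alpha\,\Box\big(\Box\forall\gamma\,\Box(\gamma<\alpha\to\Box\varphi(\gamma))\to\Box\varphi(\alpha)\big)\to\Box\varphi(\beta).
\]
The antecedent follows from our hypothesis by the rules of $\mathbf{S4}$.
\end{proof}

Fix any $k\ge2$ such that all $C_i^*$ are $\Pi_k^X$. By the diagonal lemma, there is a hierarchy in which the new axiom of $T_\alpha$ is the sentence $\Ax(\alpha)$, the conjunction over all $i$ of
\begin{itemize}
\item[(a)] $\forall\vec x\,(K_i\to C_i^*)$,
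\item[(b)] $\Rfn_k(\alpha)$,
\item[(c)] $\forall\gamma<\alpha\,\forall\vec x\,(\Pr_\gamma[C_i^*]\to K_i)$.
\end{itemize}
Here $\Pr$ refers to the hierarchy being defined. The theory $\IS$ proves $\forall\alpha\,\Pr_\alpha[\Ax(\alpha)]$, so the hierarchy is $k$-reflexive. It also proves that $\Ax(\alpha)$ implies $\Ax(\gamma)$ for $\gamma\le\alpha$.

\begin{lem}\label{ax}
$H\vdash\Ax(\beta)$ for each $\beta<\eps$.
\end{lem}
\begin{proof}
First we show that $\PA^X$ proves that $\forall\gamma<\alpha\,\Ax(\gamma)$ implies $\Rfn_k(\alpha)$. A proof of $\Tr_k(u)$ at level $\gamma$ yields a proof in $\IS$ of
\[
\Ax(\gamma)\wedge\text{``the literals in $s$ are true''}\to\Tr_k(u),
\]
where $s$ lists the oracle answers used. Uniform reflection for $\IS$ then gives $\Tr_k(u)$.

Now we apply Lemma \ref{ti}. Argue in $H$ and assume $\Box\forall\gamma<\alpha\,\Ax(\gamma)$. By the first paragraph we have $\Box\Rfn_k(\alpha)$, and hence (b). For (a), $K_i$ gives $\Box C_i$, hence $C_i$, hence $C_i^*$. For (c), suppose $\gamma<\alpha$ and $\Pr_\gamma[C_i^*]$. This statement is $\Sigma_1^X$, so it holds necessarily. With $\Box\Rfn_k(\alpha)$ we get $\Box C_i^*$, hence $\Box C_i$, hence $K_i$.
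\end{proof}

\begin{lem}\label{sandwich}
For every subformula $F$ of $A$,
\[
\IS\vdash\Ax(\alpha)\to(F^*\to F_\alpha)\wedge(F^\alpha\to F^*).
\]
\end{lem}
\begin{proof}
We use induction on $F$. Only the case $F=\Box C_i$ needs an argument. Since $\Ax(\gamma)$ is provable at level $\gamma$, necessitation of the induction hypothesis shows that $\IS$ proves, for all $\gamma$,
\[
\Pr_\gamma[C_i^*]\to\Pr_\gamma[(C_i)_\gamma]\qquad\text{and}\qquad\Pr_\gamma[(C_i)^\gamma]\to\Pr_\gamma[C_i^*].
\]
The second implication and (c) give $F^\alpha\to K_i$.

The formula $K_i$ is $\Sigma_1^X$, and (a) is available in $T_0$. So $\IS\vdash K_i\to\Pr_0[C_i^*]$, and the first implication gives $\IS\vdash K_i\to\forall\gamma\,\Pr_\gamma[(C_i)_\gamma]$. Necessitate this and use $K_i\to\Pr_0[K_i]$ once more. We obtain $K_i\to F_\alpha$.
\end{proof}

\begin{thm}[Completeness]\label{compl2}
If, for some $k$, $A$ is true in all $k$-reflexive models, then $\EA\vdash A$.
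\end{thm}
\begin{proof}
Increasing $k$ only shrinks the class of models, so we may assume that all $C_i^*$ are $\Pi_k^X$. Let $(M,X)$ satisfy $\PA^X$ and all the sentences $\Ax(\beta)$, $\beta<\eps$. With the hierarchy above it forms a $k$-reflexive model. So it satisfies some $A^\beta$, and by Lemma \ref{sandwich} it satisfies $A^*$.

Therefore $\PA^X+\{\Ax(\beta):\beta<\eps\}\vdash A^*$. By Lemma \ref{ax}, $H\vdash A^*$, so $H\vdash A$. By Lemma \ref{cons}, $\EA\vdash A$.
\end{proof}
Theorems \ref{sound2} and \ref{compl2} prove Theorem \ref{main2}$(i)$.

\begin{rem}
The proof uses only models of $\PA^X$, and only hierarchies of true theories with an arithmetical oracle. To see the latter, erase all boxes and let $X$ consist of the codes $\langle i,\vec n,t\rangle$ such that $C_i(\vec n)$ is true. Then $(\N,X)$ satisfies $H$, and hence every $T_\alpha$.
\end{rem}

\section{Heyting Arithmetic}
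Theorem \ref{main2}$(ii)$ follows from part $(i)$ and Theorem \ref{faith}. In fact one $k$ serves for all sentences of $\HA$, because the readings of all subformulas of $A^b$, and the formulas $C_i^*$, are $\Pi_2^X$.

\begin{rem}
Oracles cannot be omitted here either. Let $K(x)$ define the halting set and let $D$ be $\forall x(K(x)\vee\neg K(x))$. In an oracle-free hierarchy, $T_3$ proves that $(D^b)_3$ makes the complement of $K$ definable by the $\Sigma_1$ formula $(\Box\neg K(x))_2$. Diagonalization refutes this. So $(\neg D)^b$ is true in all oracle-free $k$-reflexive models, although $\HA\nvdash\neg D$.
\end{rem}

It remains to show that all the levels below $\eps$ are needed. The idea is that an induction crosses one limit ordinal for each level of the hierarchy. Write $\prec$ for the order of the notations, and let $W(e,x)$ be a universal $\Sigma_1$ formula in existential form. Put
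\begin{align*}
J(e,x)&:=\forall y\,(y\prec x\to W(e,y)),\\
\mathrm{Prog}(e)&:=\forall x\,(J(e,x)\to W(e,x)),\\
\mathrm{TI}(\beta)&:=\forall e\,(\mathrm{Prog}(e)\to W(e,\omega\cdot\beta)).
\end{align*}
By Gentzen's theorem, $\HA\vdash\mathrm{TI}(\beta)$ for each $\beta<\eps$.

\begin{thm}\label{lower}
In every standard oracle-free $k$-reflexive model, $\mathrm{TI}(\beta)^b$ fails at level $\beta$.
\end{thm}
\begin{proof}
Every notation has the form $\omega\cdot j+m$ for a unique notation $j$ and number $m$. Choose $e$ such that $I\Sigma_1$ proves
\[
W(e,\omega\cdot j+m)\leftrightarrow j\prec\beta\ \wedge\ \text{``$m$ is not a witness for $\Pr_j[\bot]$''}.
\]
Then $W(e,\omega\cdot\beta)$ is false. We will show that $(\mathrm{Prog}(e)^b)_\beta$ is true. This suffices: if $\mathrm{TI}(\beta)^b$ held at level $\beta$, two uses of reflection would give $(\mathrm{Prog}(e)^b)_\gamma\to W(e,\omega\cdot\beta)$ for some $\gamma<\beta$, contradicting monotonicity.

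\textbf{Claim.} $I\Sigma_1\vdash\gamma\prec\beta\wedge\Rfn_k(\gamma)\wedge(J(e,x)^b)^\gamma\to W(e,x)$.

The third hypothesis gives $\delta\prec\gamma$ such that
\[
\Pr_\delta\big[\forall y\,\exists\eta\prec\delta\ \Pr_\eta[y\prec x\to W(e,y)]\big].
\]
Since $\Pr_\delta[\Rfn_k(\delta)]$, we get $\Pr_\delta[\forall y\prec x\,W(e,y)]$. Write $x=\omega\cdot j+m$. If $\delta\prec j$, all the notations $\omega\cdot\delta+m'$ lie below $x$, and so $\Pr_\delta[\Cons(T_\delta)]$. The formalized second incompleteness theorem then gives $\Pr_\delta[\bot]$, contrary to $\Rfn_k(\gamma)$. Hence $j\preceq\delta\prec\gamma\prec\beta$. Now $\Rfn_k(\gamma)$ gives $\Cons(T_j)$, and $W(e,x)$ follows. This proves the claim.

By necessitation and $k$-reflexivity, the claim yields
\[
I\Sigma_1\vdash\forall\gamma\prec\beta\,\forall x\ \Pr_\gamma\big[(J(e,x)^b)^\gamma\to W(e,x)\big].
\]
Necessitating again, $I\Sigma_1$ proves that $\alpha\prec\beta$ implies $\forall x\,(\Box(J(e,x)^b\to W(e,x)))_\alpha$. Two further necessitations, at level $\alpha$ and at level $0$, give exactly $(\mathrm{Prog}(e)^b)_\beta$.
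\end{proof}
By monotonicity, $\mathrm{TI}(\beta)^b$ also fails at all lower levels. This proves Theorem \ref{main2}$(iii)$.

\end{document}
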